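\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\title{Essential Covers Of The Cube Over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
An \emph{essential cover} of the $n$-cube is an irredundant cover of $\{0,1\}^n$ by hyperplanes whose equations together involve all $n$ variables. Over the reals, the recent proof of Saxton's permanent conjecture by Wu and Yang implies that the smallest such cover has $\lceil n/2\rceil+1$ hyperplanes. We prove a stronger inequality, valid over every field. If an essential cover in characteristic $p$ has $k$ hyperplanes in $r$ directions, then $k+r\ge\min\{n+2,p+1\}$, where $p=\infty$ in characteristic zero. This is best possible for all $n$ and $p$. We also treat essential covers in which each vertex is covered at least $t$ times, and show that their minimum size is $\lceil n/2\rceil+t$ whenever $p\ne2$ and $2t-1\le n\le p+1$.
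\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The hyperplanes $x_1=0$ and $x_1=1$ cover the $n$-cube $\{0,1\}^n$, but they use only one variable. In 2005, Linial and Radhakrishnan~\cite{LR} asked how many hyperplanes are needed if all variables have to be used and no hyperplane can be discarded. We consider their question over an arbitrary field and with multiplicities. Throughout, $K$ is a field and $p$ is its characteristic, with the convention that $p=\infty$ in characteristic zero. We write $[n]:=\{1,\dots,n\}$ and $\ip{v}{x}:=\sum_jv_jx_j$. For $t\ge1$, we say that $k$ distinct hyperplanes $\ip{v_i}{x}=\mu_i$ in $K^n$ form an \emph{essential $t$-fold cover} of the $n$-cube if
\begin{enumerate}
\item[$(E1)$] every vertex of $\{0,1\}^n$ lies on at least $t$ of the hyperplanes;
\item[$(E2)$] each variable has a non-zero coefficient in at least one equation;
\item[$(E3)$] each hyperplane contains a vertex that lies on exactly $t$ of the hyperplanes.
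\end{enumerate}
An \emph{essential cover} is the case $t=1$. The \emph{direction} of the hyperplane $\ip{v}{x}=\mu$ is the line spanned by $v$.

Over the reals, Linial and Radhakrishnan constructed essential covers with $\lceil n/2\rceil+1$ hyperplanes and proved a lower bound of order $\sqrt n$. The lower bound was raised to order $n^{0.52}$ by Yehuda and Yehudayoff~\cite{YY}, to order $n^{5/9}/(\log n)^{4/9}$ by Araujo, Balogh and Mattos~\cite{ABM}, and to order $n^{2/3}/(\log n)^{2/3}$ by Sauermann and Xu~\cite{SX}. Saxton~\cite{Saxton} had reduced the optimality of the construction to a conjecture on permanents. Very recently, Wu and Yang proved this conjecture in the following weighted form. Given linear forms $\ell_1,\dots,\ell_r$ and positive integers $k_1,\dots,k_r$, we put, for $J\subseteq[r]$,
\begin{equation}\label{eq:weight}
N(J):=\bigcup_{i\in J}\supp(\ell_i)\qquad\text{and}\qquad w(J):=\sum_{i\in J}(k_i+1),
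\end{equation}
where $\supp(\ell)$ is the set of variables occurring in $\ell$.

\begin{theorem}[Wu--Yang~{\cite[Theorem 1.2]{WY}}]\label{thm:WY}
Suppose that $K$ has characteristic zero. If $|N(J)|\ge w(J)-1$ for every $J\subseteq[r]$, then some multilinear monomial has a non-zero coefficient in $\prod_i\ell_i^{k_i}$.
\end{theorem}

Wu and Yang also report an independent proof by Davis. Consequently, the smallest real essential cover has exactly $\lceil n/2\rceil+1$ hyperplanes.

In positive characteristic the answer is different, since the $p$ hyperplanes $x_1+\dots+x_n=h$, for $h\in\mathbb F_p$, form an essential cover for every $n\ge p-1$. The arguments of~\cite{ABM,SX,YY} rely on Euclidean geometry, and Theorem~\ref{thm:WY} is false without a condition on the characteristic. The only earlier lower bound for essential covers that we know to carry over is the one of Linial and Radhakrishnan, which becomes $\Omega(\min\{\sqrt n,p\})$.

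Our main result is a lower bound that holds over all fields and takes into account both the multiplicity and the number of directions.

\begin{theorem}\label{thm:main}
If $k$ hyperplanes with $r$ distinct directions form an essential $t$-fold cover of the $n$-cube over $K$, then
\[
k+r\ \ge\ \min\{n,p-1\}+2t
\qquad\text{and}\qquad
k\ \ge\ \Big\lceil\frac{\min\{n,p\}}2\Big\rceil+t .
\]
\end{theorem}

The next theorem describes how sharp these bounds are. Let $e_K(n,t)$ be the minimum size of an essential $t$-fold cover of the $n$-cube over $K$.

\begin{theorem}\label{thm:sharp}
The following hold.
\begin{enumerate}[\rm(i)]
\item For all $n$ and $K$, the minimum of $k+r$ over all essential covers is $\min\{n+2,p+1\}$. If $n<p$, then it is attained for each $r$ with $1\le r\le n/2+1$.
\item If $p\ne2$ and $2t-1\le n\le p+1$, then $e_K(n,t)=\lceil n/2\rceil+t$.
\item If $p$ is an odd prime and $n\ge p$, then $(p+3)/2\le e_K(n,1)\le p$. If moreover $n>(p-1)(p-2)$, then $e_K(n,1)=p$.
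\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} As $r\le k$, the inequality $k+r\ge n+2$ contains the real bound $\lceil n/2\rceil+1$, and it is stronger as soon as there are parallel hyperplanes. In characteristic zero, Theorem~\ref{thm:main} needs only Theorem~\ref{thm:WY} and the decomposition in Section~\ref{sec:structure}. Positive characteristic requires a new version of Theorem~\ref{thm:WY}. We expect that $e_K(n,1)=\min\{\lceil n/2\rceil+1,p\}$ for all $n$ and $K$, but we do not prove this. In the range $p+1<n\le(p-1)(p-2)$ we determine $e_K(n,1)$ only up to a factor of $2$.
\vspace{1mm}

To prove Theorem~\ref{thm:main}, we build a vertex that lies on few hyperplanes, choosing its coordinates one block at a time. The argument has three ingredients.
\begin{itemize}
\item On a suitable compactification of the complement of a hyperplane arrangement, the sheaves of logarithmic forms have no higher cohomology, in any characteristic (Lemma~\ref{lem:vanishing}).
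\item It follows that a family of hyperplanes satisfying a Hall-type condition misses a vertex, provided that the sum of its size and its number of directions is at most $p$ (Proposition~\ref{prop:hall}).
\item Every cover splits into blocks in triangular position, and within each block all proper subfamilies satisfy the Hall-type condition (Lemma~\ref{lem:decomp}).
\end{itemize}

The strategy for the second step is due to Wu and Yang. From~\cite{WY} we take the rational function $g$, the idea of writing the invariant form of the torus as $g$ times a logarithmic form plus an exact form, and the constant term argument. They present an elementary proof, and mention that their first proof used logarithmic de Rham cohomology and that the proof of Davis uses sheaf cohomology on a compactification. We also take the cohomological route, which goes back to Esnault, Schechtman and Viehweg~\cite{ESV}. What we add is a proof that works in every characteristic, with a condition on $p$ precise enough to give Theorem~\ref{thm:sharp}(i).

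The paper is organized as follows. Section~\ref{sec:log} proves the vanishing of cohomology, and Section~\ref{sec:hall} deduces the Hall-type statement. Section~\ref{sec:structure} gives the decomposition. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:proof}.

\section{Logarithmic forms for arrangements}\label{sec:log}

In this section $K$ is algebraically closed. Let $W$ be the space of linear forms in $x_1,\dots,x_n$. For a non-zero subspace $F\subseteq W$, let $\PP_F$ be the projective space whose linear forms are the elements of $F$. Thus $\PP_W=\PP^{n-1}$. We write $\dlog f:=df/f$.

\begin{defn}
An \emph{arrangement} is a finite spanning set $\A\subseteq W$ of non-zero, pairwise non-proportional forms. A \emph{flat} is a non-zero subspace of $W$ spanned by elements of $\A$. Let $U\subseteq\PP_W$ be the set where no element of $\A$ vanishes. The \emph{wonderful model} $X=X(\A)$ is the closure of the image of $U$ in $\prod_F\PP_F$, where $F$ runs over all flats and $U\to\PP_F$ is the linear projection. Its \emph{boundary} is $D:=X\setminus U$.
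\end{defn}

The model has explicit charts. Given an ordered basis $B=(b_1,\dots,b_n)$ of $W$ taken from $\A$, put $z_u:=b_{u+1}/b_u$ for $u\in[n-1]$. Every non-zero $h\in W$ can be written as $h=c_ub_u+\dots+c_nb_n$ with $c_u\neq0$, and we set
\begin{equation}\label{eq:Q}
Q_h:=h/b_u=c_u+c_{u+1}z_u+c_{u+2}z_uz_{u+1}+\cdots .
\end{equation}
The following description does not depend on the characteristic.

\begin{lemma}[De Concini--Procesi~\cite{DP}]\label{lem:DP}
The variety $X$ is smooth, irreducible and projective. It is covered by charts $X_B$, where $X_B$ is the open subset of the affine space with coordinates $z_1,\dots,z_{n-1}$ on which $Q_a\ne0$ for all $a\in\A$. The boundary $D$ is a simple normal crossing divisor with one component $E_F$ for each flat $F\ne W$. The components meeting $X_B$ are those with $F=\spn(b_{u+1},\dots,b_n)$ for some $u\in[n-1]$, and such a component has equation $z_u=0$.
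\end{lemma}

In particular, for $a,a'\in\A$ we have
\begin{equation}\label{eq:ord}
\ord_{E_F}(a/a')=1_{\{a\in F\}}-1_{\{a'\in F\}}.
\end{equation}
The sheaf $\Omega^1_X(\log D)$ has the basis $\dlog z_1,\dots,\dlog z_{n-1}$ on $X_B$, and $\Omega^j_X(\log D)$ is its $j$-th exterior power. We call a wedge product of forms $\dlog(a/a')$, with $a,a'\in\A$, a \emph{dlog-monomial}. The empty product is $1$.

We use one general fact, which is classical in characteristic zero and is due to Chatzistamatiou and R\"ulling~\cite{CR} in positive characteristic. If $\pi\colon X\to X'$ is a birational morphism of smooth projective varieties over $K$, then
\begin{equation}\label{eq:CR}
\pi_*\Oh_X=\Oh_{X'}\qquad\text{and}\qquad R^i\pi_*\Oh_X=0\quad\text{for }i>0 .
\end{equation}

Over $\mathbb C$, the next lemma is a well-known consequence of Hodge theory and a theorem of Brieskorn; see~\cite{ESV}. For related vanishing theorems in arbitrary characteristic, see Eur~\cite{Eur}. We claim no novelty for the statement, and give a proof by deletion and restriction.

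\begin{lemma}\label{lem:vanishing}
For every $j\ge0$, the space $H^0(X,\Omega^j_X(\log D))$ is spanned by dlog-monomials, and $H^i(X,\Omega^j_X(\log D))=0$ for all $i>0$.
\end{lemma}

\begin{proof}
We use induction on $|\A|$, for all $n$ at once. If $\A=\{a_1,\dots,a_n\}$ is a basis, then the forms $\dlog(a_u/a_1)$, for $u\ge2$, are a global basis of $\Omega^1_X(\log D)$. The lemma then follows from~\eqref{eq:CR} applied to $X\to\PP_W$.

Otherwise, choose $h\in\A$ such that $\A':=\A\setminus\{h\}$ spans $W$. Let $U'$, $X'$ and $D'$ be the objects attached to $\A'$, and let $Z$ be the closure of $U'\cap\{h=0\}$ in $X'$. Consider a chart $X'_B$. By~\eqref{eq:Q} we have $Q_h=c_u+z_uR$, where $c_u\ne0$ and $R$ does not involve $z_u$. At a zero of $Q_h$, both $z_u$ and $\partial Q_h/\partial z_u=R$ are non-zero. So near such a point $z_u$ is a unit, and $Q_h$ can replace $z_u$ as a coordinate. It follows that $Z$ has local equation $Q_h=0$ and that $D'+Z$ is a simple normal crossing divisor. Its complement is $U$.

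Every flat of $\A'$ is a flat of $\A$, so there is a projection $\pi\colon X\to X'$. It is birational and $\pi^{-1}(D'+Z)=D$. The natural map
\[
\pi^*\Omega^1_{X'}(\log(D'+Z))\longrightarrow\Omega^1_X(\log D)
\]
is surjective, because the forms $\dlog(a/a')$, for $a,a'\in\A$, are sections of the source and generate the target. Both sheaves are locally free of rank $n-1$, so the map is an isomorphism. By~\eqref{eq:CR} and the projection formula,
\begin{equation}\label{eq:compare}
H^i(X,\Omega^j_X(\log D))\cong H^i\big(X',\Omega^j_{X'}(\log(D'+Z))\big)\qquad\text{for all }i,j.
\end{equation}

Next, let $\A''$ be the arrangement in $W/Kh$ obtained from the images of the elements of $\A'$ by keeping one form from each proportionality class. Its complement is $U'\cap\{h=0\}$. The flats of $\A''$ are exactly the images $F''$ of the flats $F$ of $\A'$. On $U'\cap\{h=0\}$, the projection to $\PP_F$ is the projection to $\PP_{F''}$ followed by a linear embedding. Hence $Z\cong X(\A'')$, with boundary $D'':=D'\cap Z$.

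Finally, consider the residue sequence (see~\cite[\S2]{EV})
\[
0\longrightarrow\Omega^j_{X'}(\log D')\longrightarrow\Omega^j_{X'}(\log(D'+Z))\longrightarrow\Omega^{j-1}_Z(\log D'')\longrightarrow0 .
\]
The induction hypothesis applies to both $\A'$ and $\A''$. So the outer terms have no higher cohomology, and neither does the middle one. The global sections of the outer terms are spanned by dlog-monomials. Every dlog-monomial of $\A''$ is the restriction of a dlog-monomial $\eta$ of $\A'$, and so it is, up to sign, the residue of $\dlog(h/a)\wedge\eta$ for any $a\in\A'$. Thus the global sections of the middle term are spanned by dlog-monomials of $\A$. By~\eqref{eq:compare}, this completes the proof.
\end{proof}

\section{A lemma from algebraic geometry}\label{sec:hall}

In this section we prove a version of Theorem~\ref{thm:WY} for all fields. The tool is a standard lemma that changes the order of vanishing of a logarithmic form without changing its cohomology class. We include its proof because it shows exactly which integers have to be inverted.

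Let $X$ and $D$ be as in Section~\ref{sec:log}. For a divisor $\Delta=\sum_F\alpha_FE_F$ with integer coefficients, put
\[
\C(\Delta):=\Omega_X^\bullet(\log D)\otimes\Oh_X(-\Delta).
\]
This is the complex of sheaves of rational forms that vanish, as logarithmic forms, to order at least $\alpha_F$ along each $E_F$. Its differential is the usual exterior derivative.

\begin{lemma}[see~{\cite[\S2]{EV}}]\label{lem:shift}
If $\alpha_F\neq0$ in $K$, then the inclusion $\C(\Delta+E_F)\subseteq\C(\Delta)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient complex is supported on $E_F$, so we may work in a chart $X_B$ in which $E_F$ has equation $z_u=0$. Contraction $\iota$ with the vector field $z_u\,\partial/\partial z_u$ preserves both complexes. A local section of $\C(\Delta)$ is a sum of terms $fz^\alpha\eta$, where $f$ is regular, $z^\alpha$ is the Laurent monomial defining $\Delta$, and $\eta$ is a wedge product of forms $\dlog z_v$. By Cartan's formula,
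\[
(d\iota+\iota d)(fz^\alpha\eta)=\Big(\alpha_Ff+z_u\frac{\partial f}{\partial z_u}\Big)z^\alpha\eta .
\]
So $d\iota+\iota d$ acts on the quotient as multiplication by $\alpha_F$, and the quotient is exact.
\end{proof}

In the next proposition $K$ is again an arbitrary field, and we use the notation~\eqref{eq:weight}.

\begin{prop}\label{prop:hall}
Let $\ell_1,\dots,\ell_r$ be linear forms in $x_1,\dots,x_n$, and let $k_1,\dots,k_r$ be positive integers with $w([r])\le p+1$ and $k_1<p$. Suppose that
\begin{equation}\label{eq:hall}
|N(J)|\ge w(J)-1_{\{1\in J\}}\qquad\text{for every }J\subseteq[r].
\end{equation}
Then some multilinear monomial has a non-zero coefficient in $P:=\prod_i\ell_i^{k_i}$. Consequently, for any sets $T_i\subseteq K$ with $|T_i|=k_i$, there is $x\in\{0,1\}^n$ such that $\ell_i(x)\notin T_i$ for all $i\in[r]$.
\end{prop}

\begin{proof}
The second assertion follows from the first by the Combinatorial Nullstellensatz~\cite{Alon}, as $P$ is the top-degree part of $\prod_i\prod_{\mu\in T_i}(\ell_i-\mu)$. To prove the first, we may assume that $K$ is algebraically closed.

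Put $d_1:=k_1$ and $d_i:=k_i+1$ for $i\ge2$. By~\eqref{eq:hall} and Hall's marriage theorem, there are pairwise disjoint sets $M_i\subseteq\supp(\ell_i)$ with $|M_i|=d_i$. Setting all variables outside $\bigcup_iM_i$ equal to zero preserves~\eqref{eq:hall} and creates no new monomials. So we may assume that
\[
n=\sum_id_i=w([r])-1\le p .
\]
If $n=1$, then $P=\ell_1\ne0$ and we are done, so let $n\ge2$.

Let $\A$ consist of $x_1,\dots,x_n$ and one form from each remaining proportionality class among $\ell_1,\dots,\ell_r$. On $X=X(\A)$, consider the rational function and the rational $(n-1)$-form
\[
g:=\frac{\ell_1^{d_1}\cdots\ell_r^{d_r}}{x_1\cdots x_n}
\qquad\text{and}\qquad
\omega:=\dlog(x_2/x_1)\wedge\dots\wedge\dlog(x_n/x_1).
\]
For any non-zero linear forms $b_1,\dots,b_n$, we have
\begin{equation}\label{eq:basischange}
\dlog(b_2/b_1)\wedge\dots\wedge\dlog(b_n/b_1)=\det(b_1,\dots,b_n)\,\frac{x_1\cdots x_n}{b_1\cdots b_n}\,\omega ,
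\end{equation}
where the determinant is that of the coefficient matrix. Indeed, the left-hand side is the contraction of $\dlog b_1\wedge\dots\wedge\dlog b_n$ with the Euler vector field.

\begin{claim}\label{claim:exact}
There are $\theta\in H^0(X,\Omega_X^{n-1}(\log D))$ and a rational $(n-2)$-form $\xi$ such that $\omega=g\theta+d\xi$.
\end{claim}

\begin{proof}
Let $c_F$ be the number of variables that lie in the flat $F$. By~\eqref{eq:ord},
\[
\dv g=\sum_Fm_FE_F,\qquad\text{where}\quad m_F=\sum_{i\,:\,\ell_i\in F}d_i-c_F\le n\le p .
\]
On a chart $X_B$, the left-hand side of~\eqref{eq:basischange} equals $\dlog z_1\wedge\dots\wedge\dlog z_{n-1}$, which generates $\Omega_X^{n-1}(\log D)$. Hence $\omega$, as a section of this line bundle, vanishes along $E_F$ to order $\dim F-c_F$. This number is positive unless $F$ is spanned by variables. In that case, \eqref{eq:hall} applied to $J=\{i:\ell_i\in F\}$ gives $m_F\le0$. Therefore $\omega$ vanishes along $E_F$ whenever $m_F>0$.

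Define
\[
\Delta_1:=\sum_{F\,:\,m_F>0}E_F\qquad\text{and}\qquad\Delta_2:=\sum_{F\,:\,m_F>0}m_FE_F .
\]
We have shown that $\omega$ is a global section of the last term of $\C(\Delta_1)$. So it defines a class in the hypercohomology group $\HH^{n-1}(X,\C(\Delta_1))$. We can pass from $\Delta_1$ to $\Delta_2$ by raising one coefficient at a time, each time from some $\alpha$ to $\alpha+1$ with $1\le\alpha\le m_F-1\le p-1$. By Lemma~\ref{lem:shift}, the inclusion $\C(\Delta_2)\subseteq\C(\Delta_1)$ is a quasi-isomorphism. Thus the class of $\omega$ comes from a class in $\HH^{n-1}(X,\C(\Delta_2))$.

Since $\Delta_2\ge\dv g$, we also have $\C(\Delta_2)\subseteq\C(\dv g)=g\,\Omega_X^\bullet(\log D)$. By Lemma~\ref{lem:vanishing}, the terms of this last complex have no higher cohomology. So its hypercohomology is computed by global sections, and the image of our class in $\HH^{n-1}(X,\C(\dv g))$ is represented by $g\theta$ for some $\theta\in H^0(X,\Omega_X^{n-1}(\log D))$.

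All three complexes are contained in the complex of constant sheaves of rational forms on $X$. These sheaves are flasque, so the hypercohomology of that complex in degree $n-1$ is the space of rational $(n-1)$-forms modulo exact ones. In this space, $\omega$ and $g\theta$ are both the image of the same class of $\HH^{n-1}(X,\C(\Delta_2))$.
\end{proof}

Let $\A_1\subseteq\A$ be the set of forms proportional to one of $x_1,\dots,x_n,\ell_2,\dots,\ell_r$. We next show that $\theta$ may be taken to be a linear combination of dlog-monomials of $\A_1$. If $\A_1=\A$, this is Lemma~\ref{lem:vanishing}. Otherwise, the same lemma gives
\[
\theta=\theta'+\dlog(\ell_1/x_1)\wedge\theta'',
\]
where $\theta'$ and $\theta''$ are combinations of dlog-monomials of $\A_1$. Moreover, $\dlog g=k_1\dlog(\ell_1/x_1)+\eta$, where $\eta$ is also such a combination. The form $\theta''$ is closed and $k_1\ne0$ in $K$, so
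\[
g\theta=g\big(\theta'-k_1^{-1}\eta\wedge\theta''\big)+d\big(k_1^{-1}g\theta''\big).
\]
Hence we may replace $\theta$ by $\theta'-k_1^{-1}\eta\wedge\theta''$, after changing $\xi$.

Now $\theta$ is a linear combination of forms as in~\eqref{eq:basischange}, with $b_1=x_1$ and with $b_1,\dots,b_n$ distinct elements of $\A_1$. Each such product $b_1\cdots b_n$ divides $x_1\cdots x_n\ell_2\cdots\ell_r$. Therefore $\theta=\frac{H}{\ell_2\cdots\ell_r}\,\omega$ for some homogeneous polynomial $H$ of degree $r-1$, and Claim~\ref{claim:exact} becomes
\begin{equation}\label{eq:ct}
\Big(1-\frac{PH}{x_1\cdots x_n}\Big)\omega=d\xi .
\end{equation}

Put $y_j:=x_j/x_1$ for $2\le j\le n$. Expanding $\xi$ in wedge products of the forms $\dlog y_j$, we see that $d\xi=\big(\sum_jy_j\,\partial f_j/\partial y_j\big)\omega$ for some rational functions $f_j$. Regard these as elements of the field $K((y_2))\cdots((y_n))$ of iterated Laurent series. The operator $y_j\,\partial/\partial y_j$ multiplies each monomial by its exponent of $y_j$, so every series in its image has constant term zero. By~\eqref{eq:ct}, the coefficient of $x_1\cdots x_n$ in $PH$ is $1$. So some monomial dividing $x_1\cdots x_n$ has a non-zero coefficient in $P$.
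\end{proof}

The bound $w([r])\le p+1$ was used only to ensure that $m_F\le p$ for all $F$. Beyond this point Lemma~\ref{lem:shift} no longer applies, and this is the source of the factor $2$ in Theorem~\ref{thm:sharp}(iii).

\section{The structure of essential covers}\label{sec:structure}

A \emph{bundle} is a non-empty set of distinct parallel hyperplanes. In this section we fix an essential $t$-fold cover, together with an arbitrary partition of it into bundles indexed by a set $I$. The $i$-th bundle consists of the hyperplanes $\ell_i(x)=\mu$ with $\mu\in T_i$, where $\ell_i$ is a linear form and $|T_i|=k_i$. We define $N(J)$ and $w(J)$ for $J\subseteq I$ as in~\eqref{eq:weight}. Note that every bundle has weight at least $2$, and that a vertex lies on at most one hyperplane of each bundle.

\subsection{The decomposition}
We split the bundles into blocks by repeatedly removing a minimal family that has too few new variables. This is the usual way of exploiting a failure of Hall's condition.

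\begin{lemma}\label{lem:decomp}
There are $s\ge0$ and partitions $I=J_1\cup\dots\cup J_s\cup J_\infty$ and $[n]=N_1\cup\dots\cup N_s\cup N_\infty$, where $J_1,\dots,J_s$ are non-empty and the other parts may be empty, such that the following hold.
\begin{enumerate}[\rm(i)]
\item For $u\in[s]$, we have $N_u\subseteq N(J_u)\subseteq N_1\cup\dots\cup N_u$ and $\sigma_u:=w(J_u)-|N_u|\ge1$.
\item For $u\in[s]$ and every $J\subsetneq J_u$, we have $|N(J)\cap N_u|\ge w(J)$.
\item For every $J\subseteq J_\infty$, we have $|N(J)\cap N_\infty|\ge w(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $J_\infty=I$ and $N_\infty=[n]$, and repeat the following step for $u=1,2,\dots$ as long as (iii) fails. Choose an inclusion-minimal set $J_u\subseteq J_\infty$ with $|N(J_u)\cap N_\infty|<w(J_u)$, put $N_u:=N(J_u)\cap N_\infty$, and remove $J_u$ from $J_\infty$ and $N_u$ from $N_\infty$. Each $J_u$ is non-empty, so the process stops. Property (i) holds by construction, and (ii) holds by minimality.
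\end{proof}

\subsection{Avoiding a block}
Put $q:=p+1$ if every bundle is a single hyperplane, and $q:=p$ otherwise. In both cases, a family of bundles of weight at most $q$ has weight at most $p+1$ and satisfies $k_i<p$ for all its members, as Proposition~\ref{prop:hall} requires. For $u\in[s]\cup\{\infty\}$, call the block $J_u$ \emph{light} if $w(J_u)\le q$ and \emph{heavy} otherwise. Define
\[
h_u:=\begin{cases}
0&\text{if $J_u$ is light, and $u=\infty$ or $\sigma_u=1$},\\
1&\text{if $J_u$ is light, $u\in[s]$ and $\sigma_u\ge2$},\\
\lceil (w(J_u)-q)/2\rceil&\text{if $J_u$ is heavy}.
\end{cases}
\]
In all cases we have $h_u\le w(J_u)/2$.

\begin{lemma}\label{lem:block}
Let $u\in[s]\cup\{\infty\}$, and fix any $0/1$ values of the variables in the parts preceding $N_u$. Then the variables in $N_u$ can be given $0/1$ values so that at most $h_u$ of the equations in the bundles of $J_u$ are satisfied.
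\end{lemma}

\begin{proof}
After substituting the fixed values, each bundle in $J_u$ forbids $k_i$ values of the restriction of $\ell_i$ to $N_u$. We discard at most $h_u$ bundles, in such a way that the remaining ones have weight at most $q$ and their restrictions satisfy~\eqref{eq:hall}.

If $h_u=0$, we discard nothing. For $u=\infty$, condition~\eqref{eq:hall} follows from Lemma~\ref{lem:decomp}(iii). For $\sigma_u=1$, it follows from Lemma~\ref{lem:decomp}(ii) and the equality $|N_u|=w(J_u)-1$, whichever bundle is listed first. If $J_u$ is light and $h_u=1$, we discard any one bundle. If $J_u$ is heavy, we discard bundles one at a time until the weight is at most $q$, which takes at least one and at most $h_u$ steps. In the last two cases a proper subset of $J_u$ remains, so~\eqref{eq:hall} follows from Lemma~\ref{lem:decomp}(ii) or (iii).

By Proposition~\ref{prop:hall}, we can choose the values on $N_u$ so that no equation in a remaining bundle is satisfied. Each discarded bundle contributes at most one satisfied equation.
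\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any partition of the cover into bundles, and use the notation of Section~\ref{sec:structure}. We show that
\begin{equation}\label{eq:goal}
w(I)\ge\min\{n,q-1\}+2t .
\end{equation}
If the bundles are the $r$ parallel classes, then $w(I)=k+r$ and $q\ge p$, so~\eqref{eq:goal} gives the first inequality of the theorem. If the bundles are single hyperplanes, then $w(I)=2k$ and $q=p+1$, so it gives the second.

Apply Lemma~\ref{lem:block} to $u=1,\dots,s,\infty$ in turn. By Lemma~\ref{lem:decomp}(i), later choices do not affect the equations of earlier blocks. We obtain a vertex that lies on at most $\sum_uh_u$ hyperplanes, so $(E1)$ implies
\begin{equation}\label{eq:hits}
t\le h_1+\dots+h_s+h_\infty .
\end{equation}

Suppose first that some block $J_u$ is heavy. Then $2h_u\le w(J_u)-q+1$, while $2h_v\le w(J_v)$ for each $v\ne u$. By~\eqref{eq:hits} we have $2t\le w(I)-q+1$, which proves~\eqref{eq:goal}.

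Suppose now that all blocks are light. We claim that $J_\infty=\emptyset$. If not, apply $(E3)$ to a hyperplane in a bundle of $J_\infty$. This gives a vertex that lies on at most $t-1$ hyperplanes of $J_1\cup\dots\cup J_s$. These hyperplanes do not involve the variables in $N_\infty$. Since $h_\infty=0$, Lemma~\ref{lem:block} lets us change the coordinates in $N_\infty$ so that the vertex lies on no hyperplane of $J_\infty$. This contradicts $(E1)$.

Thus $J_\infty=\emptyset$, and $(E2)$ gives $N_\infty=\emptyset$. As $2h_u\le\sigma_u$ for every $u\in[s]$, it follows from~\eqref{eq:hits} that
\[
2t\le\sum_{u=1}^s\sigma_u=w(I)-n .
\]
This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use a variant of the construction of Linial and Radhakrishnan. Write $n=2a+m$ with $a,m\ge0$, and suppose that $m+2\le p$, or that $a=0$ and $m+1\le p$. Consider the $a+m+1$ hyperplanes
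\begin{equation}\label{eq:construction}
x_{2i-1}=x_{2i}\quad(1\le i\le a),\qquad\qquad x_1+\dots+x_n=a+h\quad(0\le h\le m).
\end{equation}
A vertex that misses the first $a$ hyperplanes has exactly one $1$ in each pair, so it lies on exactly one of the remaining hyperplanes, and every value of $h$ occurs. For $i\in[a]$, take the vertex with $x_{2i-1}=x_{2i}=1$, with one $1$ in every other pair, and with its last $m$ coordinates equal to $1$. Its coordinate sum is $a+m+1$, which differs in $K$ from $a,\dots,a+m$. So this vertex lies only on the $i$-th hyperplane. Hence~\eqref{eq:construction} is an essential cover with at most $a+1$ directions.

(i) The lower bound is Theorem~\ref{thm:main}. If $n<p$, then~\eqref{eq:construction} is available for every $a$ with $0\le a\le n/2$, and it has $k+r\le2a+m+2=n+2$. Equality must therefore hold, with $r=a+1$. If $n\ge p$, then the $p$ parallel hyperplanes $x_1+\dots+x_n=h$, for $h\in\mathbb F_p$, form an essential cover with $k+r=p+1$.

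(ii) Since $p$ is odd or infinite and $n\le p+1$, we have $\lceil\min\{n,p\}/2\rceil=\lceil n/2\rceil$. So the lower bound is Theorem~\ref{thm:main}. For the upper bound, split the variables into $t-1$ sets of size $2$ and one set of size $n-2t+2\ge1$. On each set use~\eqref{eq:construction} with $m\in\{0,1\}$. The union of these $t$ covers satisfies $(E1)$ and $(E2)$. It satisfies $(E3)$ as well, because we can choose, independently on each set of variables, a point that lies only on a prescribed hyperplane of that cover. Its size is $2(t-1)+\lceil(n-2t+2)/2\rceil+1=\lceil n/2\rceil+t$.

(iii) The two inequalities follow from Theorem~\ref{thm:main} and the cover by $p$ parallel hyperplanes. For the last assertion, we follow the plan of Linial and Radhakrishnan and bound the supports. Let $R:=K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. We use the following case of~\cite[Lemma 2.3]{Keevash}: multiplication by a linear form $\ell$ is injective on the degree-$d$ part of $R$ whenever $2d<|\supp(\ell)|$ and $d\le p-2$.

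Consider an essential cover with $k<p$ hyperplanes, and let $\ell(x)=\mu$ be one of them. Let $f$ be the multilinear polynomial that agrees on the cube with the product of the affine functions defining the other hyperplanes. By $(E3)$ we have $f\ne0$, and its degree $d$ satisfies $d\le k-1\le p-2$. By $(E1)$, the polynomial $(\ell-\mu)f$ vanishes on the cube, so its multilinear reduction is zero. The part of degree $d+1$ of this reduction is the product in $R$ of $\ell$ and the top-degree part of $f$. Hence $|\supp(\ell)|\le2d\le2(k-1)$.

On the other hand, every variable occurs in at least two equations. Indeed, if $x_j$ occurred in only one, then flipping $x_j$ in a vertex covered only by that hyperplane would give an uncovered vertex. Counting the non-zero coefficients, we obtain $n\le k(k-1)\le(p-1)(p-2)$.
\end{proof}

\end{document}
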